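# A Nichols–Zoeller theorem for infinite-dimensional Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a weakly finite Hopf algebra is faithfully flat, and indeed a projective generator, over every Hopf subalgebra that is Noetherian, satisfies a polynomial identity, or has finite Gelfand–Kirillov dimension. Over a Noetherian Hopf subalgebra, some finite direct power of it is free. When the antipode is bijective, we determine exactly the Hopf subalgebras over which a weakly finite Hopf algebra is flat. An example from quantum affine $\mathfrak{sl}_3$ shows that flatness can fail for residually finite-dimensional Hopf algebras with bijective antipodes. The main new tool is the noncommutative rank of a space of matrices.

## 1. Introduction

We work over an arbitrary field $k$. A Hopf subalgebra is a subbialgebra $A$ with $S(A)\subseteq A$.

Kaplansky asked whether a Hopf algebra $H$ is free over each Hopf subalgebra $A$. Nichols and Zoeller [NZ] proved this for finite-dimensional $H$, and Schauenburg [Sc2] extended their theorem to quasi-Hopf algebras. In infinite dimension freeness fails, even for commutative Noetherian Hopf algebras [OS]. The question became whether $H$ is faithfully flat over $A$ ([T], [Mo, Question 3.5.4]).

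Some finiteness is needed. Schauenburg [Sc1] gave counterexamples using non-bijective antipodes, and Skryabin [Sk5] gave counterexamples with $A$ finite-dimensional. The standard mild hypothesis is that $H$ be **weakly finite**: $xy=1$ implies $yx=1$ in every $M_n(H)$. This holds for Noetherian algebras, Ore domains, PI algebras and residually finite-dimensional algebras.

### Previous results

Faithful flatness is known when $H$ is commutative or cocommutative [T], pointed [R], or cosemisimple [C2]. The strongest results under ring-theoretic hypotheses are due to Skryabin. They cover the following cases:

* $H$ is weakly finite, and $A$ is finite-dimensional [Sk2] or commutative [Sk5].
* $H$ is Noetherian and residually finite-dimensional, and $A$ is Noetherian [Sk3].
* $H$ is residually finite-dimensional with an Artinian quotient ring, and $A$ is PI [Sk4]. By [HTWZ], this includes all Noetherian PI Hopf algebras $H$.
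* $H$ is arbitrary, and $A$ is semiprime Noetherian of finite global dimension, or commutative and geometrically reduced [Sk5].

Flatness over coideal subalgebras is known for commutative $H$ [MW] and in the settings of [Sk2, Sk3, Sk4]. Sciandra [Sci] recently proved that a Hopf algebra of finite uniform dimension has bijective antipode.

### New results

A ring $A$ satisfies the right **strong rank condition** if there is no injection $A^{n+1}\to A^n$ of right modules, for any $n$. This holds if $A$ has finite right uniform dimension, and so for Noetherian rings and Ore domains.

It also holds if $A$ is **amenable**, meaning that for every finite-dimensional subspace $C\subseteq A$ and every $\eta>0$ there is a finite-dimensional subspace $F\subseteq A$ with
$$\dim CF<(1+\eta)\dim F.$$
Indeed, an $n\times(n+1)$ matrix over $C$ maps $F^{n+1}$ into $(CF)^n$.

We say that $A$ has **subexponential growth** if all its finitely generated subalgebras do. Such an algebra is amenable: assume $1\in C$ and take $F=C^m$ for a suitable $m$. PI algebras and algebras of finite Gelfand–Kirillov dimension have subexponential growth.

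Call an $A$-module $P$ **power-free** if $P^q\cong A^n$ for some $q,n\ge1$. Such a module is a finitely generated projective generator. Let $\mathcal M_A^H$ be the category of relative Hopf modules. Its objects are the right $A$-modules and right $H$-comodules satisfying $\rho(ma)=m_0a_1\otimes m_1a_2$.

**Theorem A.** *Let $H$ be a weakly finite Hopf algebra, and let $A$ be a Hopf subalgebra satisfying the strong rank condition on one side.*

1. *The antipode of $A$ is bijective.*
2. *Every object of $\mathcal M_A^H$ is a direct sum of power-free $A$-modules. The same holds for $H$ as a left and as a right $A$-module. In particular, $H$ is a projective generator, and is faithfully flat, on both sides.*
3. *If $A$ is Noetherian, then on each side $H$ is either free of infinite rank or power-free. If $A$ is finite-dimensional, then $H$ is free.*

Weak finiteness cannot be omitted, by [Sk5]. "Power-free" cannot be replaced by "free", by [OS].

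The next theorem treats arbitrary Hopf subalgebras. The **dominion** of $A$ in $H$ is
$$\bar A=\{h\in H: h\otimes1=1\otimes h\text{ in }H\otimes_AH\}.$$

**Theorem B.** *Let $H$ be a weakly finite Hopf algebra with bijective antipode, and let $A$ be a Hopf subalgebra. The following are equivalent.*

1. *$H$ is flat as a right $A$-module.*
2. *Every object of $\mathcal M_A^H$ is a direct sum of power-free $A$-modules.*
3. *$A=\bar A$.*
4. *Every square matrix over $A$ that is invertible over $H$ is invertible over $A$.*

*These conditions are equivalent to their left-handed versions, and they imply $S(A)=A$. For any Hopf subalgebra $A$, the dominion $\bar A$ is a Hopf subalgebra satisfying them, and $A\to\bar A$ is an epimorphism of rings.*

These conditions are not automatic, so the hypothesis on $A$ in Theorem A cannot simply be dropped.

**Theorem C.** *Over $\mathbb C$ there are a residually finite-dimensional Hopf algebra $H$ and a Hopf subalgebra $A\ne H$, both with bijective antipode, such that $H$ is not flat over $A$ on either side and $A\to H$ is an epimorphism of rings.*

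By comparison, the Hopf algebras $H$ in the counterexamples of [Sk5] are not weakly finite. The examples in [Sc1] and the non-surjective epimorphisms in [C1] use non-bijective antipodes.

The method also applies to coideal subalgebras.

**Theorem D.** *A weakly finite Hopf algebra with bijective antipode is flat as a left module over every amenable right coideal subalgebra.*

**Corollary E.**

1. *A Noetherian Hopf algebra is faithfully flat over a Hopf subalgebra $A$ if and only if $A$ is Noetherian.*
2. *Let $H$ be a weakly finite Hopf algebra of subexponential growth. For example, $H$ may be any PI Hopf algebra, or any Hopf algebra of finite Gelfand–Kirillov dimension that is Noetherian or a domain. Then $H$ has bijective antipode. On both sides, it is a projective generator over every Hopf subalgebra and is flat over every one-sided coideal subalgebra. If $H$ is Noetherian, so are all its Hopf subalgebras.*

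We do not decide whether Hopf subalgebras of an arbitrary Noetherian Hopf algebra are Noetherian.

### Method

Nichols and Zoeller, and Schauenburg after them, prove that a power of a Hopf module is free by using the Krull–Schmidt theorem over a Frobenius algebra. We obtain the required isomorphisms between powers from the noncommutative rank theorem instead. That theorem produces an invertible block matrix unless some subspace is shrunk. We show that weak finiteness forces the extremal shrunk subspace to be a subcomodule. When the target is a simple comodule, this removes the obstruction.

## 2. Conventions

Weak finiteness passes to subrings, opposite rings and directed unions. It says that every surjective endomorphism of a free module of finite rank is injective.

The antipode of a weakly finite Hopf algebra $H$ is injective [Sk1, Theorem A]. So $H$ is a Hopf subalgebra of
$$\widehat H=\varinjlim\,(H\xrightarrow{S^2}H\xrightarrow{S^2}\cdots),$$
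which has bijective antipode [Sc1] and is again weakly finite.

**From now on, $H$ is weakly finite with bijective antipode unless stated otherwise.** The same then holds for $H^{\rm op}$, $H^{\rm cop}$ and $H^{\rm op,cop}$.

"Comodule" means right $H$-comodule, and we write $\rho(v)=v_0\otimes v_1$. A finite-dimensional comodule $V$ has duals $V^*$ and ${}^*V$. Their coactions are given by
$$\xi_0(v)\xi_1=\xi(v_0)S(v_1)\qquad\text{and}\qquad\xi_0(v)\xi_1=\xi(v_0)S^{-1}(v_1),$$
respectively. The evaluations $V^*\otimes V\to k$ and $V\otimes{}^*V\to k$ are colinear, and ${}^*(V^*)\cong V$.

Let $A\subseteq H$ be a right coideal subalgebra, that is, a subalgebra with $\Delta(A)\subseteq A\otimes H$. For a comodule $V$, the free right $A$-module $V\otimes A$ with the diagonal coaction lies in $\mathcal M_A^H$. Morphisms $V\otimes A\to M$ correspond to colinear maps $V\to M$. Hence every object is a quotient of some $V\otimes A$. If the object is finitely generated over $A$, one can take $\dim V<\infty$.

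Put $e=\mathrm{id}\otimes\varepsilon:V\otimes H\to V$. This map identifies $(V\otimes A)\otimes_Ak$ with $V$. The **fibre** of a morphism $f:V\otimes A\to W\otimes A$ is the linear map $\beta:V\to W$ with $ef=\beta e$.

Define a right $H$-linear automorphism of $V\otimes H$ by
$$\gamma_V(v\otimes h)=v_0\otimes v_1h,\qquad \gamma_V^{-1}(v\otimes h)=v_0\otimes S(v_1)h .$$
It carries the diagonal coaction to the coaction $\mathrm{id}\otimes\Delta$.

**Lemma 2.1.**

1. *If $Z\subseteq V\otimes H$ is a nonzero subcomodule, then $e(Z)\neq0$.*
2. *A morphism $V\otimes A\to W\otimes A$ with fibre $\beta$ is the restriction of*
$$f_\beta=\gamma_W^{-1}(\beta\otimes1)\gamma_V .$$
*Conversely, if $\beta:V\to W$ is linear and $f_\beta(V\otimes1)\subseteq W\otimes A$, then $f_\beta$ restricts to a morphism with fibre $\beta$.*

*Proof.* We have $\gamma_V=(e\otimes\mathrm{id})\rho$ on $V\otimes H$. Thus $\gamma_V(Z)\subseteq e(Z)\otimes H$, which gives (1). For a morphism $f$ with fibre $\beta$, the same identity gives
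$$\gamma_Wf=(ef\otimes \mathrm{id})\rho=(\beta\otimes1)\gamma_V\quad\text{on }V\otimes A.$$
Conversely, $f_\beta$ is always $H$-linear and colinear, and $ef_\beta=\beta e$. ∎

## 3. Extremal subspaces are subcomodules

We use the following theorem of linear algebra; see Fortin–Reutenauer [FoR] and Ivanyos–Qiao–Subrahmanyam [IQS].

**Noncommutative rank theorem.** *Let $Y,Z$ be finite-dimensional vector spaces and let $\mathcal B\subseteq\operatorname{Hom}_k(Y,Z)$ be a subspace. Let $c$ be the maximum of $\dim Y'-\dim\mathcal BY'$ over all subspaces $Y'\subseteq Y$. Then for some $d\ge1$ there is a $d\times d$ matrix over $\mathcal B$ whose kernel, as a map $Y^d\to Z^d$, has dimension $cd$.*

The theorem is often stated for $\dim Y=\dim Z$ and large fields. The rectangular case follows by adding zero rows or columns. If $k$ is finite, apply the theorem over $\bar k$. The subspaces attaining the maximum are closed under intersection, so the least one is Galois-stable and $c$ does not change. The matrix obtained is defined over a finite extension, and restriction of scalars gives a suitable matrix over $k$.

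Now let $U,Y,Z$ be finite-dimensional spaces with a bilinear map $U\times Y\to Z$. Write $m_u:Y\to Z$ for the map defined by $u\in U$, and put $UY'=\sum_um_u(Y')$. For integers $a,b\geq1$, set
$$\varphi(Y')=a\dim Y'-b\dim UY',\qquad c=\max_{Y'\subseteq Y}\varphi(Y').$$
Call $Y'$ **extremal** if it is minimal under inclusion among the subspaces with $\varphi(Y')=c$.

**Lemma 3.1.** *For some $d\ge1$ there is a $bd\times ad$ matrix over $U$ such that the induced map $T:Y^{ad}\to Z^{bd}$ has kernel of dimension $cd$.*

*Proof.* Let $\mathcal B\subseteq\operatorname{Hom}(Y^a,Z^b)$ consist of the maps induced by $b\times a$ matrices over $U$. Given $D\subseteq Y^a$, let $Y'$ be the span of the components of its elements. Then $D\subseteq (Y')^a$ and $\mathcal BD=(UY')^b$. So the maximum of $\dim D-\dim\mathcal BD$ is $c$, and the theorem applies. ∎

An extremal subspace is a term of a Harder–Narasimhan filtration, so it is invariant under ordinary symmetries of the pairing. The next proposition proves invariance under a coaction.

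**Proposition 3.2.** *Suppose that $U,Y,Z$ are finite-dimensional comodules, and that the pairing is colinear either as a map $U\otimes Y\to Z$ or as a map $Y\otimes U\to Z$. Then every extremal subspace of $Y$ is a subcomodule.*

*Proof.* Replacing $H$ by $H^{\rm op}$ if necessary, assume that $U\otimes Y\to Z$ is colinear. Then
$$\gamma_Z\circ(m_u\otimes1)=(m_{u_0}\otimes u_1)\circ\gamma_Y, \tag{3.1}$$
where $u_1$ acts by left multiplication.

Let $Y'$ be extremal, and let $Y_1$ be the largest subcomodule contained in it. Pass to the pairing $U\otimes Y/Y_1\to Z/UY_1$. On subspaces containing $Y_1$, this changes $\varphi$ by a constant, so $Y'/Y_1$ is extremal. We may therefore assume that $Y'$ contains no nonzero subcomodule, and we must show that $Y'=0$.

Suppose $Y'\ne0$. Minimality gives $c>\varphi(0)=0$. Choose $T$ as in Lemma 3.1. It has nonzero kernel, and its rank is
$$r=ad\dim Y-cd=ad\,(\dim Y-\dim Y')+bd\dim UY'. \tag{3.2}$$
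Put $T_H=T\otimes1$ and consider the right $H$-modules
$$E=\bigl(\gamma_Y^{-1}(Y'\otimes H)\bigr)^{ad},\qquad E'=\bigl(\gamma_Z^{-1}(UY'\otimes H)\bigr)^{bd}.$$
By (3.1), $T_H(E)\subseteq E'$. The module $E'$ is free of rank $bd\dim UY'$. The module $E$ has a complement $G$ in $(Y\otimes H)^{ad}$ that is free of rank $ad(\dim Y-\dim Y')$. By (3.2), $E'\oplus G\cong H^r$.

The map $T_H$ factors as
$$E\oplus G\xrightarrow{\ \sigma\ }E'\oplus G\xrightarrow{\ \tau\ }(Z\otimes H)^{bd},\qquad \sigma(x,g)=(T_Hx,g),\quad\tau(z,g)=z+T_Hg.$$
Since $T$ has rank $r$, there are $k$-linear maps $\iota:k^r\to Y^{ad}$ and $\pi:Z^{bd}\to k^r$ with $\pi T\iota=\mathrm{id}$. So $(\pi\otimes1)\tau$ is a surjection between free $H$-modules of rank $r$. By weak finiteness it is injective. Hence $\tau$ is injective, and
$$\ker T_H=\ker\sigma\subseteq E.$$

Let $y$ be a nonzero component of an element of $\ker T$. The last inclusion gives $\rho(y)=\gamma_Y(y\otimes1)\in Y'\otimes H$. Thus $Y'$ contains the subcomodule generated by $y$, a contradiction. ∎

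**Corollary 3.3.** *In Proposition 3.2, suppose that $Z$ is simple, that $Y\ne0$, and that $UY'\neq0$ for every nonzero subcomodule $Y'\subseteq Y$. Then some matrix over $U$ induces a bijection $Y^p\to Z^q$ with $p,q\ge1$.*

*Proof.* Take $a=\dim Z$ and $b=\dim Y$. For a nonzero subcomodule $Y'$, the space $UY'$ is a nonzero subcomodule of $Z$. It therefore equals $Z$, and $\varphi(Y')\le0$. By Proposition 3.2, $c=0$. The map of Lemma 3.1 is then an injection between spaces of equal dimension. ∎

## 4. The structure of Hopf modules

Let $A$ be a Hopf subalgebra of $H$. Consider the following condition.

> **(I)** For finite-dimensional comodules $V$ and $W$, every morphism $V\otimes A\to W\otimes A$ with bijective fibre is an isomorphism.

**Theorem 4.1.** *If (I) holds, then $S(A)=A$, and every object of $\mathcal M_A^H$ is a direct sum of power-free $A$-modules.*

*Proof.* **Step 1: $S(A)=A$.** The coalgebra $A$ is spanned by the entries of matrices $u$ over $A$ with $\Delta(u_{ij})=\sum_lu_{il}\otimes u_{lj}$ and $\varepsilon(u_{ij})=\delta_{ij}$. For such a matrix, the elements $w_{ij}=S^{-1}(u_{ji})$ satisfy the same identities. They are therefore the coefficients of a comodule $W$.

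The matrix of $\gamma_W$ is $w$, and that of $\gamma_W^{-1}$ is the transpose of $u$. Let $W_{\rm triv}$ be $W$ with the trivial coaction. Then $\gamma_W^{-1}$ restricts to a morphism $W_{\rm triv}\otimes A\to W\otimes A$ whose fibre is the identity. By (I), its inverse $w$ has entries in $A$. Thus $S^{-1}(A)\subseteq A$.

**Step 2: morphisms form comodules.** For finite-dimensional $V,W$, give $\operatorname{Hom}_k(V,W)$ the coaction of ${}^*V\otimes W$:
$$\beta_0(v)\otimes\beta_1=\beta(v_0)_0\otimes S^{-1}(v_1)\,\beta(v_0)_1 .$$
The evaluation $V\otimes\operatorname{Hom}_k(V,W)\to W$ is colinear. Moreover,
$$f_\beta(v\otimes h)=\beta(v_0)_0\otimes S(\beta(v_0)_1)\,v_1h=\beta_0(v)\otimes S(\beta_1)h. \tag{4.1}$$
Put
$$B(V,W)=\{\beta:\rho(\beta)\in\operatorname{Hom}_k(V,W)\otimes A\}.$$
Since $A$ is a subcoalgebra, this is the largest subcomodule of ${}^*V\otimes W$ with coefficients in $A$. By Lemma 2.1, Step 1 and (4.1), taking fibres identifies the space of morphisms $V\otimes A\to W\otimes A$ with $B(V,W)$. This identification respects composition.

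For a simple comodule $L$, write $X_L=L\otimes A$.

**Step 3: for simple comodules $L$ and $L'$,**
$$B(L',L)\ne0\quad\Longrightarrow\quad X_{L'}^{\,p}\cong X_L^{\,q}\ \text{ in }\mathcal M_A^H\text{ for some }p,q\geq1. \tag{4.2}$$
Apply Corollary 3.3 to the evaluation $L'\otimes B(L',L)\to L$, with $Y=L'$ and $U=B(L',L)$. We obtain a matrix over $B(L',L)$ that induces a bijection $(L')^p\to L^q$. It is the fibre of a morphism $X_{L'}^{\,p}\to X_L^{\,q}$, and this morphism is an isomorphism by (I).

For the next two steps, fix a simple comodule $L$ and put
$$X=X_L,\qquad R=\operatorname{End}_{\mathcal M_A^H}(X)=B(L,L)\subseteq\operatorname{End}_k(L).$$
Then $R$ is a finite-dimensional algebra and $X$ is an $(R,A)$-bimodule.

**Step 4: for some $p,q\geq1$,**
$$X^q\cong(R\otimes A)^p\quad\text{as $(R,A)$-bimodules}, \tag{4.3}$$
where $R$ and $A$ act on their own tensor factors on the right-hand side.

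Apply Corollary 3.3 to the evaluation $L\otimes R\to L$, this time with $Y=R$ and $U=L$. Its hypothesis holds because $R$ acts faithfully on $L$. The maps $m_l:R\to L$, $r\mapsto r(l)$, are left $R$-linear. Hence $R^p\cong L^q$ as left $R$-modules. (This is a new proof of a case of Skryabin's freeness theorem for comodule algebras [Sk2].)

By (4.1), the map $j:R\to R\otimes A$, $j(r)=r_0\otimes S(r_1)$, is an algebra homomorphism. For a left $R$-module $N$, let $\Theta(N)$ be $N\otimes A$, with $R$ acting on the left through $j$ and $A$ acting by right multiplication. This defines an additive functor to $(R,A)$-bimodules, and $\Theta(L)=X$. Thus $X^q\cong\Theta(R)^p$.

Finally, the map
$$R\otimes A\to\Theta(R),\qquad r\otimes a\mapsto j(r)(1\otimes a)=r_0\otimes S(r_1)a$$
is a bimodule homomorphism, with inverse $r\otimes a\mapsto r_0\otimes r_1a$. This proves (4.3).

**Step 5: every subobject of $X$ has the form $JX$ for a right ideal $J$ of $R$.**

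Let $\operatorname{add}X$ be the full subcategory of $\mathcal M_A^H$ consisting of the direct summands of finite powers of $X$. The functor $-\otimes_RX$ is an equivalence from finitely generated projective right $R$-modules to $\operatorname{add}X$. By (4.3), $X$ is faithfully flat over $R$. A surjection between objects of $\operatorname{add}X$ therefore comes from a surjection of projective $R$-modules, and so it splits.

We claim that if $V$ is finite-dimensional, $V\otimes A\in\operatorname{add}X$, and $V'\subseteq V$ is a subcomodule, then $V'\otimes A\in\operatorname{add}X$. By induction on the length of $V/V'$, we may assume that $L'=V/V'$ is simple. Then $X_{L'}$ is a quotient of a power of $X$, so $B(L,L')\ne0$. By (4.2), $X_{L'}\in\operatorname{add}X$. Hence
$$0\to V'\otimes A\to V\otimes A\to X_{L'}\to0$$
splits, which proves the claim.

Every finite-dimensional subcomodule $V'\subseteq X$ lies in $L\otimes F$ for some finite-dimensional subcoalgebra $F\subseteq A$. The map $\mathrm{id}_L\otimes\gamma_F$ restricts to an isomorphism $(L\otimes F)\otimes A\cong X^{\dim F}$. By the claim, $V'\otimes A\in\operatorname{add}X$.

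A subobject $Z\subseteq X$ is the sum of the images of the morphisms $V'\otimes A\to Z$, where $V'$ runs over its finite-dimensional subcomodules. It is therefore a sum of images of $X$. Thus $Z=JX$ for $J=\{r\in R:rX\subseteq Z\}$.

**Step 6: conclusion.** By Step 5, each $X_L$ has finite length. The same follows for $V\otimes A$ when $\dim V<\infty$. So every nonzero object of $\mathcal M_A^H$ contains a simple object.

A simple object $P$ contains a simple comodule $L$ and is thus a quotient of $X=X_L$. By Step 5, $P\cong(R/J)\otimes_RX$ for a right ideal $J\neq R$. By (4.3),
$$P^q\cong\bigl((R/J)\otimes A\bigr)^p,$$
so $P$ is power-free, and in particular projective over $A$.

Every object has a continuous well-ordered filtration with simple factors. Since these factors are projective over $A$, the object is their direct sum as an $A$-module. ∎

## 5. Proofs of Theorems A and B

### Proof of Theorem B

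**(4) ⇒ (2).** By Lemma 2.1, a morphism with bijective fibre is given by a square matrix over $A$ that is invertible over $H$. So (4) implies (I), and Theorem 4.1 gives both (2) and $S(A)=A$.

**(2) ⇒ (1)** is clear.

**(1) ⇒ (4).** This is a standard argument; compare [MW]. Let $M\in\mathcal M_A^H$. With the diagonal action, $M\otimes A$ is a free $A$-module, through the bijection $m\otimes a\mapsto ma_1\otimes a_2$. By Lazard's theorem, $H$ is a filtered colimit of free $A$-modules. So $M\otimes H$ with the diagonal action is flat.

The map $m\otimes h\mapsto m_0\otimes hm_1$ has inverse $m\otimes h\mapsto m_0\otimes hS^{-1}(m_1)$. It identifies a direct sum of copies of $M$ with this flat module. Hence $M$ is flat.

In particular $H/A$ is flat, so $N\to H\otimes_AN$ is injective for every left $A$-module $N$. If $f\in M_n(A)$ is invertible over $H$, take $N=A^n/A^nf$. Then $H\otimes_AN=0$, so $N=0$. Thus $f$ has a left inverse over $A$, which must be $f^{-1}$.

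**(2) ⇒ (3).** Since $H/A$ is projective, there is a right $A$-linear retraction $\pi:H\to A$. Applying $x\otimes y\mapsto\pi(x)y$ to $h\otimes1=1\otimes h$ gives $h=\pi(h)\in A$.

**(3) ⇒ (4).** The dominion is the centralizer of $z=1\otimes1$ in the $H$-bimodule $H\otimes_AH$. If an invertible matrix $f$ over $H$ satisfies $fz=zf$, then $f^{-1}z=zf^{-1}$. So the inverse of a matrix over $\bar A$ has entries in $\bar A$.

Condition (3) is unchanged on passing to $H^{\rm op,cop}$. This gives the left-handed versions.

Now let $A$ be any Hopf subalgebra. As a centralizer, $\bar A$ is a subalgebra. It satisfies $H\otimes_{\bar A}H=H\otimes_AH$, so it is its own dominion. The maps
$$x\otimes y\mapsto(x_1\otimes y_1)\otimes x_2y_2,\qquad x\otimes y\mapsto x_1y_1\otimes(x_2\otimes y_2)$$
are well-defined coactions on $H\otimes_AH$. Applying them to $h\otimes1=1\otimes h$ shows that $\bar A$ is both a right and a left coideal, hence a subcoalgebra. For a matrix $u$ of coefficients in $\bar A$, the matrix $S(u)=u^{-1}$ has entries in $\bar A$, as shown above. So $\bar A$ is a Hopf subalgebra satisfying (3).

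In particular, $H$ is faithfully flat over $\bar A$ on both sides. The multiplication map $\bar A\otimes_A\bar A\to\bar A$ becomes the bijection $H\otimes_AH\to H\otimes_{\bar A}H$ after applying $H\otimes_{\bar A}-\otimes_{\bar A}H$. It is therefore bijective, which says that $A\to\bar A$ is a ring epimorphism. ∎

### Proof of Theorem A

Replace $H$ by $\widehat H$. This loses nothing, because Hopf modules for $H$, including $H$ itself, are Hopf modules for $\widehat H$. Passing to $H^{\rm op,cop}$ if necessary, we may assume that $A$ satisfies the right strong rank condition. We verify (I).

We first show that **if $0\ne M\in\mathcal M_A^H$, then $A$ embeds in a finite power of $M$.** Annihilator arguments of this kind appear in [Sk1] and [Sci].

Take a nonzero finite-dimensional subcomodule $U\subseteq M$. The set $J=\{a\in A:Ua=0\}$ is a proper right ideal. For $a\in J$ and $u\in U$ we have
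$$0=\rho(u_0a)\otimes u_1=u_0a_1\otimes u_1a_2\otimes u_2,$$
and therefore
$$ua_1\otimes a_2=u_0a_1\otimes S^{-1}(u_2)u_1a_2=0 .$$
Thus $\Delta(J)\subseteq J\otimes A$. For $a\in J$ we get $\varepsilon(a)1=a_1S(a_2)\in J$, so $\varepsilon(J)=0$. Then $a=\varepsilon(a_1)a_2=0$. Hence $J=0$, and $A$ embeds in $M^{\dim U}$.

Now let $f:V\otimes A\to W\otimes A$ have bijective fibre, and put $n=\dim V=\dim W$. By Lemma 2.1, $f$ is injective. If its cokernel $M$ is nonzero, then for some $m$ there is an exact sequence
$$0\to A^{nm}\to A^{nm}\to M^m\to0$$
in which $M^m$ contains a copy of $A$. The preimage of that copy is a submodule of $A^{nm}$ isomorphic to $A^{nm+1}$. This contradicts the strong rank condition, so (I) holds.

Theorem 4.1 and the left–right symmetry in Theorem B now give parts (1) and (2).

For part (3), write the original Hopf algebra as $\bigoplus_{i\in I}P_i$ with each $P_i$ power-free. If $I$ is finite, the sum is power-free.

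Suppose that $I$ is infinite and $A$ is Noetherian. Bass [Bas] proved that a countably generated projective module $P$ over a Noetherian ring is free, provided that $P/P\mathfrak a$ is not finitely generated for any proper ideal $\mathfrak a$. Every countably infinite sum of power-free modules satisfies this condition, because $P_i/P_i\mathfrak a\ne0$. Partitioning $I$ into countably infinite sets proves freeness.

Finally, suppose $\dim A<\infty$ and $P^q\cong A^n$. Then $n=qs$ with $s=\dim(P\otimes_Ak)$. The Krull–Schmidt theorem gives $P\cong A^s$. ∎

## 6. Coideal subalgebras

**Lemma 6.1.** *Let $V$ be a finite-dimensional comodule, $F\subseteq H$ a finite-dimensional right coideal, and $Z\subseteq V\otimes F$ a subcomodule. Then*
$$\dim Z\le\dim e(Z)\cdot\dim F.$$

*Proof.* Put $s=\dim e(Z)$. By Lemma 2.1(1), we may assume $s\geq1$. Apply Proposition 3.2 to the contraction $V^*\otimes Z\to F$, with
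$$\varphi(Z')=\dim Z'-s\dim V^*Z'.$$
An extremal subspace $Z'$ is a subcomodule. If $Z'\ne0$, then $e(Z')\ne0$. So $Z''=Z'\cap\ker e$ is a proper subspace of $Z'$, of codimension at most $s$. The counit vanishes on $V^*Z''$ but not on $V^*Z'$. Hence $\varphi(Z'')\ge\varphi(Z')$, contradicting minimality.

Thus $Z'=0$ and $\varphi(Z)\le0$, which gives the inequality. ∎

### Proof of Theorem D

Let $A$ be an amenable right coideal subalgebra.

*The spaces $F$ in the definition of amenability can be chosen to be right coideals.* (Compare Bartholdi's passage from subspaces to subcoalgebras in [Bar].) We may assume that $C$ is a right coideal and that $1+\eta=a/b$ is rational. Choose a subspace $F'\subseteq A$ with $a\dim F'-b\dim CF'>0$, and a finite-dimensional right coideal $Y$ with $F'\subseteq Y\subseteq A$. By Proposition 3.2, an extremal subspace $F$ for the multiplication $C\otimes Y\to CY$ is a right coideal. It satisfies $\varphi(F)>0$, as required.

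Let $f:V\otimes A\to W\otimes A$ be a morphism with fibre $\beta$ and kernel $K$. We claim that
$$e(K)=\ker\beta. \tag{6.1}$$
The inclusion $\subseteq$ is clear. For the reverse inclusion we may assume that $V$ and $W$ are finite-dimensional, since comodules are locally finite.

Choose a finite-dimensional right coideal $C\subseteq A$ with $f(V\otimes1)\subseteq W\otimes C$, and choose $F$ as above. Apply Lemma 6.1 to the subcomodules
$$K\cap(V\otimes F)\subseteq V\otimes F\qquad\text{and}\qquad f(V\otimes F)\subseteq W\otimes CF.$$
Their dimensions add up to $\dim V\dim F$, so
$$\dim V\dim F\le\dim e(K)\dim F+\operatorname{rank}(\beta)\,(1+\eta)\dim F.$$
Dividing by $\dim F$ and letting $\eta\to0$ gives $\dim e(K)\ge\dim\ker\beta$. This proves (6.1).

Every $M\in\mathcal M_A^H$ is the cokernel of such a morphism $f$, and then
$$\operatorname{Tor}_1^A(M,k)=\ker\beta/e(K)=0.$$
So $-\otimes_Ak$ is exact on $\mathcal M_A^H$.

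We finish with a standard device. For a right $A$-module $N$, make $N\otimes H$ an object of $\mathcal M_A^H$ using $(n\otimes h)a=na_1\otimes ha_2$ and the coaction $\mathrm{id}\otimes\Delta$. The rule $n\otimes h\mapsto n\otimes S(h)$ defines a natural map
$$(N\otimes H)\otimes_Ak\to N\otimes_AH .$$
Its inverse is induced by $n\otimes h\mapsto n\otimes S^{-1}(h)$. This is well defined because
$$na\otimes x=\bigl(n\otimes xS^{-1}(a_2)\bigr)a_1$$
has the same image as $n\otimes xS^{-1}(a)$ in $(N\otimes H)\otimes_Ak$. Hence $N\mapsto N\otimes_AH$ is exact. ∎

### Proof of Corollary E

Noetherian algebras are weakly finite and satisfy the strong rank condition. Conversely, the Noetherian property descends along faithfully flat extensions. So (1) follows from Theorem A.

In (2), every subalgebra of $H$ or $H^{\rm op}$ is amenable. Theorem A therefore applies to every Hopf subalgebra, including $H$ itself, and so $S$ is bijective. Apply Theorem D to $H$, $H^{\rm op}$, $H^{\rm cop}$ and $H^{\rm op,cop}$ to obtain the statement on coideal subalgebras. The last assertion follows from (1). ∎

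## 7. Proof of Theorem C

Let $t\in\mathbb C^\times$ not be a root of unity, and let $\mathcal U=U_t(L\mathfrak{sl}_3)$ be the quantum loop algebra. Let $H\subseteq\mathcal U^\circ$ be the Hopf algebra of matrix coefficients of finite-dimensional type 1 modules. Its finite-dimensional comodules are exactly these modules, and its antipode is bijective.

The restriction maps $H\to C^*$, for finite-dimensional subcoalgebras $C\subseteq\mathcal U$, are algebra homomorphisms that separate points. So $H$ is residually finite-dimensional, and hence weakly finite.

For $i\in\{1,2\}$ and $n\in\mathbb Z$, let $V_{i,n}$ be the three-dimensional fundamental module of type $i$ with spectral parameter $t^n$. We use the following standard facts [CP, FR, FM].

**(a)** The $q$-character $\chi$ is additive on exact sequences and multiplicative on tensor products. Its values are Laurent polynomials with nonnegative coefficients. The character of a simple module contains a *dominant* monomial, that is, one with no negative exponent. Moreover,
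$$\chi(V_{i,n})=Y_{i,n}+Y_{i,n+2}^{-1}Y_{3-i,n+1}+Y_{3-i,n+3}^{-1}. \tag{7.1}$$

**(b)** For a fixed sign $\kappa$, depending on conventions,
$$V_{i,n}^*\cong V_{3-i,\,n+3\kappa},\qquad {}^*V_{i,n}\cong V_{3-i,\,n-3\kappa}.$$

**(c)** For one ordering $(P,Q)$ of the pair $V_{1,-1},V_{1,1}$, the module $V_{2,0}$ embeds in $P\otimes Q$, as the quantum exterior square.

Let $A\subseteq H$ be the subalgebra generated by the coefficients of all $V_{i,n}$ with $3\mid n$. By (b), it is a Hopf subalgebra with bijective antipode. Its simple comodules are the composition factors of tensor products of these $V_{i,n}$. (Subcategories generated by iterated duals in this way are studied in [KKOP].)

Consider a product of characters (7.1) with all $n$ divisible by $3$. Variables whose second index is $2$ modulo $3$ occur only with negative exponents, and each middle term of (7.1) contributes one. So a dominant monomial in the product uses no middle term. Consequently:

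> (∗) The character of a nonzero finite-dimensional $A$-comodule contains a dominant monomial in which all second indices are divisible by $3$.

Suppose that $H$ is flat over $A$ on either side. By Theorem B and its proof, condition (I) holds, so (4.2) is available. Put $L'=P^*$ and $L=Q$. By (c), ${}^*L'\otimes L=P\otimes Q$ contains the $A$-comodule $V_{2,0}$, so $B(L',L)\ne0$.

By (4.2), a power of $X_{L'}$ is isomorphic to a power of $X_L$. Hence $B(L,L')\ne0$ as well. In other words, ${}^*Q\otimes P^*$ contains a nonzero $A$-comodule.

By (b), however,
$${}^*Q\otimes P^*\cong V_{2,m}\otimes V_{2,n},\qquad |m-n|\in\{4,8\},\quad 3\nmid m,\quad 3\nmid n .$$
Since $|m-n|>3$, the two characters (7.1) have no variable in common. The only dominant monomial of their product is therefore $Y_{2,m}Y_{2,n}$. This contradicts (∗), so $H$ is not flat over $A$ on either side.

By Theorem B, $A\ne\bar A$, the Hopf algebra $\bar A$ has bijective antipode, and $A\to\bar A$ is a ring epimorphism. As a subalgebra of $H$, the algebra $\bar A$ is residually finite-dimensional. The dominion of $A$ in $\bar A$ is all of $\bar A$. So, by Theorem B again, $\bar A$ is not flat over $A$ on either side. The pair $A\subset\bar A$ has all the required properties. ∎
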